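\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\T}{{\mathcal{T}}}
\renewcommand{\phi}{\varphi}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[Dirichlet Tensor Algebras]{A Short Proof of the Characterization of Dirichlet Tensor Algebras}
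\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis showed that the $\ca$-correspondences with a Dirichlet tensor algebra are exactly the Hilbert bimodules. We give a short proof for arbitrary correspondences that does not presuppose a description of the $\ca$-envelope. It rests on one operation on representations: add a second representation and exchange two subspaces. Gauge-invariant uniqueness theorems, tails, second duals and maximal dilations are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

In this note we give an elementary proof of the theorem of Kakariadis \cite[Theorem 2.2]{Kak13} that the Dirichlet property of a tensor algebra $\T_X^+$ characterizes the Hilbert bimodules among all $\ca$-correspondences $X$ (Theorem \ref{T:main}).

The difficulty is to show that the Cuntz-Pimsner relations hold in the $\ca$-envelope of $\T_X^+$. In \cite{Kak13} this is taken from the theorem of Katsoulis and Kribs \cite{KK06} that the envelope is the Cuntz-Pimsner algebra $\O_X$. Their proof depends on Katsura's structure theory for $\O_X$ \cite{Kat04} and on the tails of Muhly and Tomforde \cite{MT04}. The Katsoulis-Kribs theorem has since been extended to product systems \cite{DK,Seh}. Bilich \cite{Bil} has reproved it for non-degenerate correspondences by determining the maximal representations, in the sense of \cite{DM05}. He passes to the second dual $\mathrm{W}^*$-correspondence, obtains an intertwiner from Morita-Rieffel theory, and uses it to attach a Fock representation to the defect space.

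We replace these results by the following argument (Lemma \ref{L:exchange}). A representation fails to be covariant on a certain subspace $D$, orthogonal to the range of $X$. By the Hahn-Banach theorem there is a second representation in which a copy of $D$ lies \emph{inside} the range of $X$. Take the direct sum and exchange the two copies of $D$. The result extends the first representation, and $D$ now lies in the range. Repeating this gives a covariant extension, and the universal property of the $\ca$-envelope does the rest.

Several ingredients are due to others. Muhly and Solel \cite{MS06} use Hahn-Banach extensions repeatedly to build coisometric extensions for injective unital endomorphisms, a special case of their results in \cite{MS98}. Related constructions appear in \cite{Hir,SZ}. Enlarging a representation along an intertwiner into its defect space is also the idea behind \cite[Theorem 4.4]{Bil}. The reduction of words and the averaging in the proof of Theorem \ref{T:main} follow \cite{Kak13}, and the equivalence of its first two items is due to Katsura \cite[Proposition 5.18]{Kat04}. Our contribution is the exchange. Since it is multiplication by a unitary commuting with the coefficient algebra, it preserves the Toeplitz relations automatically. No subsequent isometric dilation is required, and non-injective or degenerate left actions need no separate treatment.

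Section \ref{S:pre} fixes the definitions and states the textbook facts that we use. Section \ref{S:dir} contains the whole proof. In Section \ref{S:app} we note that the Katsoulis-Kribs theorem can be recovered from it.

\section{Preliminaries}\label{S:pre}

We make no assumption of unitality, separability or non-degeneracy. For a set $\mathcal{S}$ of operators and a subspace $M$, the closed linear span of $\mathcal{S}M$ is written $\ol{\mathcal{S}M}$.

We will use that representations extend from $\ca$-subalgebras \cite[Proposition 2.10.2]{Dix}:
\begin{enumerate}
\item[(E)] If $B_0$ is a $\ca$-subalgebra of $B$ and $\rho$ is a $*$-representation of $B_0$ on $D$, then there are a $*$-representation $\Sigma$ of $B$ on a Hilbert space $K$ and an isometry $u\colon D\to K$ with $\Sigma(b)u=u\rho(b)$ for all $b\in B_0$.
\end{enumerate}
(On each cyclic summand, extend the vector state by Hahn-Banach and apply the GNS construction.)

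A \emph{$\ca$-cover} of an operator algebra $\A$ is a completely isometric homomorphism $j$ of $\A$ into a $\ca$-algebra $C$ generated by $j(\A)$. The \emph{$\ca$-envelope} $\iota\colon\A\to\cenv(\A)$ is the cover such that every cover $j$ admits a $*$-epimorphism $\Phi\colon C\to\cenv(\A)$ with $\Phi j=\iota$. It always exists; see \cite{Ham79} and \cite[Section 4.3]{BL04}. One calls $\A$ \emph{Dirichlet} when $\iota(\A)+\iota(\A)^*$ has closure $\cenv(\A)$.

Throughout, $X$ is a $\ca$-correspondence over a $\ca$-algebra $A$, with left action $\phi\colon A\to\L(X)$. The operators $\Theta_{\xi,\eta}\zeta=\xi\sca{\eta,\zeta}$ span a dense subspace of $\K(X)$, and
\[
J=(\ker\phi)^\perp\cap\phi^{-1}(\K(X))
\]
is Katsura's ideal. Note that $\phi$ is injective on $J$. We call $X$ a \emph{Hilbert bimodule} if it is also a left Hilbert $A$-module, for the action $\phi$ and an inner product $[\cdot,\cdot]$ with $\phi([\xi,\eta])=\Theta_{\xi,\eta}$.

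A \emph{representation} $(\pi,t)$ of $X$ consists of a $*$-homomorphism $\pi$ of $A$ and a linear map $t$ of $X$, into a common $\ca$-algebra, such that
\[
\pi(a)t(\xi)=t(\phi(a)\xi),\qquad t(\xi)^*t(\eta)=\pi(\sca{\xi,\eta}).
\]
It follows that $t(\xi)\pi(a)=t(\xi a)$ and that $t$ is contractive. If $\pi$ is injective, then $t$ is isometric and $(\pi,t)$ is called \emph{injective}. The formula $\psi_t(\Theta_{\xi,\eta})=t(\xi)t(\eta)^*$ defines a $*$-homomorphism on $\K(X)$ \cite{KPW98}. Checking on the operators $\Theta_{\xi,\eta}$ gives
\begin{equation}\label{eq:psi}
\psi_t(k)t(\xi)=t(k\xi),\qquad \pi(a)\psi_t(k)=\psi_t(\phi(a)k)\qquad(k\in\K(X)).
\end{equation}

The representation is \emph{covariant} if $\psi_t(\phi(a))=\pi(a)$ for all $a\in J$. It \emph{admits a gauge action} if $\ca(\pi,t)$ has automorphisms $\beta_z$, $z\in\bbT$, with $\beta_z\pi=\pi$ and $\beta_z t=zt$. The map $z\mapsto\beta_z(x)$ is then continuous for polynomials $x$ in the generators and their adjoints, hence for all $x$. We write $\cov(X)$ for the injective covariant representations that admit a gauge action.\footnote{Covariance is implicit in the notation $\cov(X)$ of \cite{Kak13}. It cannot be omitted, as the unilateral shift shows for $X=A=\bbC$.}

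The Toeplitz algebra $\T_X$ is generated by the universal representation $(\pi_0,t_0)$. This representation is injective, because the one by creation operators on $A\oplus X\oplus X^{\otimes2}\oplus\cdots$ is. By universality it admits a gauge action $\gamma$. The \emph{tensor algebra} $\T_X^+$ is the closed subalgebra generated by $\pi_0(A)$ and $t_0(X)$.

\section{The Dirichlet Property}\label{S:dir}

For a representation $(\pi,t)$ on a Hilbert space $H$, let $P$ be the projection onto $\ol{t(X)H}$, a subspace that reduces $\pi$. For $a\in J$, the operator $\psi_t(\phi(a))$ agrees with $\pi(a)$ on $PH$ by \eqref{eq:psi}, and it vanishes on $(PH)^\perp$ because every $t(\eta)^*$ does. Thus $\psi_t(\phi(a))=\pi(a)P=P\pi(a)$, and so
\begin{equation}\label{eq:cov}
(\pi,t)\text{ is covariant}\iff \pi(J)H\subseteq\ol{t(X)H}.
\end{equation}
A representation $(\pi',t')$ on $H'\supseteq H$ \emph{extends} $(\pi,t)$ if $\pi'(a)h=\pi(a)h$ and $t'(\xi)h=t(\xi)h$ for all $a\in A$, $\xi\in X$ and $h\in H$. We begin with a lemma valid for every correspondence.

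\begin{lemma}\label{L:exchange}
Every representation $(\pi,t)$ of $X$ on a Hilbert space $H$ has an extension $(\pi',t')$, on some $H'$, such that $\pi(J)H\subseteq\ol{t'(X)H'}$.
\end{lemma}

\begin{proof}
Put $R=\ol{t(X)H}$ and $D=\ol{\pi(J)R^\perp}\subseteq R^\perp$. Both subspaces reduce $\pi$. Moreover $\ol{\pi(J)D}=D$ and $\pi(J)H\subseteq R+D$.

The $*$-homomorphism $\psi_{t_0}\phi\colon J\to\T_X$ is injective, since by \eqref{eq:psi} the equality $\psi_{t_0}(\phi(a))=0$ forces $\phi(a)=0$. Apply (E) to this copy of $J$ in $\T_X$ and to its representation $\pi(\cdot)|_D$. We get a representation $(\sigma,s)=(\Sigma\pi_0,\Sigma t_0)$ of $X$ on a space $K$ and an isometry $u\colon D\to K$ with
\[
u\pi(a)h=\psi_s(\phi(a))uh\qquad(a\in J,\ h\in D).
\]
Multiplying by $\sigma(b)$, $b\in A$, and using \eqref{eq:psi} gives $\sigma(b)u\pi(a)h=u\pi(ba)h$. The vectors $\pi(a)h$ span a dense subspace of $D$, so these two identities yield
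\[
uD\subseteq\ol{s(X)K}\qquad\text{and}\qquad \sigma(b)u=u\pi(b)|_D\quad(b\in A).
\]

On $H'=H\oplus K$, let $W$ be the unitary that exchanges $h\in D$ with $uh\in uD$ and is the identity on $(D\oplus uD)^\perp$. It commutes with $\pi\oplus\sigma$, so
\[
\pi'=\pi\oplus\sigma,\qquad t'(\xi)=W\big(t(\xi)\oplus s(\xi)\big)
\]
is a representation of $X$. It extends $(\pi,t)$ because $W$ is the identity on $R$. Finally,
\[
\ol{t'(X)H'}=W\big(R\oplus\ol{s(X)K}\big)\supseteq W(R\oplus uD)=R+D\supseteq\pi(J)H.\qedhere
\]
\end{proof}

Let $(\pi_e,t_e)=(\iota\pi_0,\iota t_0)$ be the canonical pair in $\cenv(\T_X^+)$. It is a representation of $X$, being the image of $(\pi_0,t_0)$ under the $*$-epimorphism $\T_X\to\cenv(\T_X^+)$.

\begin{proposition}\label{P:env}
The representation $(\pi_e,t_e)$ belongs to $\cov(X)$.
\end{proposition}

\begin{proof}
It is injective because $\iota$ is isometric. Each $\gamma_z$ restricts to a completely isometric automorphism of $\T_X^+$. So $\iota\gamma_{\bar z}$ is a $\ca$-cover, and there is a $*$-endomorphism $\beta_z$ of the envelope with $\beta_z\iota=\iota\gamma_z$. Its inverse is $\beta_{\bar z}$, and we have a gauge action.

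For covariance, represent $\T_X$ faithfully on a Hilbert space $H_0$. Starting from $(\pi_0,t_0)$, Lemma \ref{L:exchange} gives successive extensions $(\pi_n,t_n)$ on $H_0\subseteq H_1\subseteq\cdots$ with
\[
\pi_n(J)H_n\subseteq\ol{t_{n+1}(X)H_{n+1}}.
\]
These contractive maps have a common extension $(\pi,t)$ to the completion $H$ of $\bigcup_nH_n$. It is a representation, since each defining relation can be tested on pairs of vectors from a single $H_n$. It is covariant by \eqref{eq:cov}.

The induced $*$-homomorphism $j\colon\T_X\to\B(H)$ satisfies $j(f)|_{H_0}=f$ for $f\in\T_X^+$, so it is completely isometric on $\T_X^+$. Hence $\ca(\pi,t)$ is a $\ca$-cover, and some $*$-homomorphism carries $(\pi,t)$ to $(\pi_e,t_e)$. Therefore $(\pi_e,t_e)$ is covariant as well.
\end{proof}

\begin{theorem}[Kakariadis]\label{T:main}
Let $X$ be any $\ca$-correspondence over $A$. These conditions are equivalent:
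\begin{enumerate}
\item[\textup{(1)}] $X$ is a Hilbert bimodule;
\item[\textup{(2)}] $\psi_t(\K(X))\subseteq\pi(A)$ for every $(\pi,t)\in\cov(X)$;
\item[\textup{(3)}] $\T_X^+$ is Dirichlet.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S$ be the linear span of $\pi_e(A)$, the products $t_e(\xi_1)\cdots t_e(\xi_n)$ with $n\geq1$, and their adjoints. It is a dense subspace of $\iota(\T_X^+)+\iota(\T_X^+)^*$, so (3) says that $S$ is dense in the envelope.

$(1)\Rightarrow(2)$. The operator $\phi([\xi,\eta])=\Theta_{\xi,\eta}$ is compact, and $b[\xi,\eta]=[\phi(b)\xi,\eta]=0$ for $b\in\ker\phi$. Thus $[\xi,\eta]\in J$, and covariance gives $\psi_t(\Theta_{\xi,\eta})=\pi([\xi,\eta])$. As $\pi(A)$ is closed, (2) follows.

$(2)\Rightarrow(3)$. The envelope is the closed span of the words in the letters $\pi_e(a)$, $t_e(\xi)$ and $t_e(\eta)^*$. A letter $\pi_e(a)$ merges with any neighbour. A pair $t_e(\eta)^*t_e(\xi)$ lies in $\pi_e(A)$, and by (2) and Proposition \ref{P:env} so does a pair $t_e(\xi)t_e(\eta)^*$. Hence every word can be shortened until it lies in $S$.

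$(3)\Rightarrow(1)$. Let $\beta$ be the gauge action on the envelope. The contraction $E(x)=\int_\bbT\beta_z(x)\,dz$, with normalized Haar measure, maps $S$ into $\pi_e(A)$. By (3) it maps the whole envelope into $\pi_e(A)$. Since $E$ fixes $t_e(\xi)t_e(\eta)^*$, we may define
\[
[\xi,\eta]=\pi_e^{-1}\big(t_e(\xi)t_e(\eta)^*\big).
\]
This form is positive, Hermitian and $A$-linear in the first variable, and $\|[\xi,\xi]\|=\|t_e(\xi)\|^2=\|\xi\|^2$. So it makes $X$ a left Hilbert $A$-module. Lastly,
\[
t_e\big(\phi([\xi,\eta])\zeta\big)=t_e(\xi)t_e(\eta)^*t_e(\zeta)=t_e\big(\xi\sca{\eta,\zeta}\big),
\]
and $t_e$ is injective, so $\phi([\xi,\eta])=\Theta_{\xi,\eta}$.
\end{proof}

\begin{remark}
In item (2), ``every'' may be replaced by ``some''. Indeed, $\cov(X)$ is non-empty by Proposition \ref{P:env}, and the construction of $[\cdot,\cdot]$ above works in any injective representation with $\psi_t(\K(X))\subseteq\pi(A)$.
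\end{remark}

\section{An Application}\label{S:app}

The algebra $\O_X$, which is generated by the universal covariant representation of $X$, played no part in Section \ref{S:dir}. Katsura's gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Kat04} states that the canonical map $\O_X\to\ca(\pi,t)$ is a $*$-isomorphism whenever $(\pi,t)\in\cov(X)$. If we now invoke it, Proposition \ref{P:env} immediately gives the result on which the original proof was based.

\begin{corollary}[Katsoulis-Kribs \cite{KK06}]
For every $\ca$-correspondence $X$, the canonical map $\O_X\to\cenv(\T_X^+)$ is a $*$-isomorphism.
\end{corollary}

\end{document}
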